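\documentclass[a4paper,11pt,fleqn]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Det}{Det}
\newcommand{\ee}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\qq}{\mathbb Q}
\newcommand{\rr}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\sP}{\mathsf P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
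\newtheorem{rem}{Remark}

\begin{document}
\title[Exact asymptotics for fractional Brownian queues]{Fractional Brownian queues: exact asymptotics\\ of busy periods and of convergence to stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how likely long busy periods are, and how fast equilibrium is reached, in the fluid queue fed by fractional Brownian motion with Hurst parameter $H\ne1/2$ and drained at rate $c$. Let $u=ct^{1-H}$. We consider the probability that the ongoing busy period is longer than $t$, and the Kolmogorov--Smirnov and integral distances from stationarity at time $t$ of a queue that starts empty. As $u\to\infty$, each of them is asymptotically equal to
\[
C\,u^{p}\exp\big(-\vartheta u^2-\kappa u^{1/(1+H)}\big),\qquad C,\kappa\in(0,\infty),
\]
with an explicit power $p$. This covers both long time horizons and light traffic. The earlier results of Norros and of Mandjes, Norros and Glynn identify only the term $\vartheta u^2$.
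\end{abstract}

\maketitle

\section{Introduction}
Queues with Gaussian input are a standard description of buffers that serve large aggregates of correlated traffic \cite{Mandjes07,Norros94}. The queue fed by fractional Brownian motion has a special position among them. D\k{e}bicki, Kosi\'nski and Mandjes \cite{DKM} proved that it is the scaling limit, in light as well as in heavy traffic, of a wide class of Gaussian queues with regularly varying variance. Such approximations are only as informative as our knowledge of the limit. The exact tail asymptotics of its marginal distribution are classical \cite{HP99}, but much less is known about its behavior in time.

Let $B$ be a standard fractional Brownian motion on $\rr$ with Hurst parameter $H$, let $c>0$, and put
\[
Q(t)=\sup_{s\le t}\big(B(t)-B(s)-c(t-s)\big),\qquad M(t)=\sup_{0\le s\le t}\big(B(s)-cs\big).
\]
Then $Q$ is the stationary buffer content, $M:=M(\infty)$ has the law of $Q(0)$, and $M(t)$ has the law of the content at time $t$ of an initially empty buffer. We study the length $K$ of the busy period of $Q$ that contains time $0$, and the two distances
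\[
D_1(t)=\sup_{x}\big(\pp(M>x)-\pp(M(t)>x)\big),\qquad D_2(t)=\ee M-\ee M(t).
\]
By self-similarity, $\pp(K>t)$, $D_1(t)$ and $t^{-H}D_2(t)$ are functions of
\[
u:=ct^{1-H}.
\]
The limit $u\to\infty$ therefore describes both $t\to\infty$ and the light-traffic regime $c\to\infty$.

Norros \cite{Norros99} showed that $\log\pp(K>t)\sim-\vartheta u^2$, where $\vartheta$ is the least Cameron--Martin energy of a path that stays above the diagonal on $[0,1]$. Mandjes, Mannersalo, Norros and van Uitert \cite{MMNU} identified the minimizing path, and Mandjes, Norros and Glynn \cite{MNG} proved the same logarithmic asymptotics for $D_1$ and $D_2$. The speed of convergence to stationarity is one of the three open problems on Gaussian queues singled out by D\k{e}bicki and Mandjes \cite{DM11}. To our knowledge, nothing finer than logarithmic asymptotics has been published for these quantities when $H\ne1/2$.

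The difficulty is that the most likely path touches the diagonal along a whole interval. In the related problem of high minima of Gaussian processes, exact asymptotics have been obtained when the contact set is finite \cite{CS18,DHNa,DHNb}. For rough processes with an interval of contact, Wu, Chakrabarty and Samorodnitsky \cite{WCS} found a link with small ball probabilities, and D\k{e}bicki, Hashorva and Novikov \cite{DHNb} determined the order of the correction to the logarithmic asymptotics for fractional Brownian motion with $H<1/2$. For Brownian motion pressed against a curved barrier, precise results rest on the Markov property and the Airy operator; see Ferrari and Spohn \cite{FS05}. Neither tool is available here.

\medskip

We obtain the exact asymptotics for every $H\neq1/2$. For instance, in the long-range dependent case $H>1/2$,
\[
D_1(t)\sim C\,u^{-(2H+1)^2/6}\exp\big(-\vartheta u^2-\kappa u^{1/(1+H)}\big).
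\]
The second term in the exponent is the cost of keeping the fluctuations on one side of the contact interval. The power of $u$ comes from the ends of this interval. They have microscopic widths $u^{-2}$ and $u^{-2/3}$, and an end of width $\ell$ contributes the factor $\ell^{(2H+1)^2/16}$.

The proof compares the problems with parameters $u$ and $\lambda u$, up to a relative error that is a negative power of $u$. A smooth change of time makes the two problems identical near the ends of the contact set, and we compute its Jacobian exactly. The remaining difference lies inside the contact interval. We remove it by exchanging that piece of the path with a piece of a simpler model. For this we use a version, with position-dependent weights, of a four-function inequality of Cordero-Erausquin and Maurey \cite{CEM}. The a priori estimates needed in both steps come from log-concavity.

Section \ref{s.prel} collects notation and known facts. Section \ref{s.main} states the results, for busy periods in Section \ref{s.busy} and for convergence to stationarity in Section \ref{s.conv}. All proofs are in Section \ref{s.proofs}.

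\section{Preliminaries}\label{s.prel}
Throughout, $H\in(0,1)\setminus\{1/2\}$. The letters $C$ and $\gamma$ denote a large and a small positive constant. They do not depend on $u$ and may change from line to line. Estimates involving $u$ are claimed for all large $u$. An event is \emph{negligible} if its probability is at most $\exp(-u^\gamma)$. We write $f\asymp g$ if $g/C\le f\le Cg$, and $x^{\langle p\rangle}=\sgn(x)|x|^p$. A \emph{bump} is a nonnegative function in $C_c^\infty(\rr)$.

Divergent integrals with a non-integer power singularity are Hadamard finite parts, that is, analytic continuations in the exponent. For example, $\int_0^1x^{-p}f(x)\dd x=\int_0^1x^{-p}(f(x)-f(0))\dd x+f(0)/(1-p)$ for $1<p<2$. Such integrals obey the usual rule for smooth substitutions.

\subsection{Busy periods and their age}
Let $G=-\sup\{s\le0:Q(s)=0\}$ be the age of the ongoing busy period, so that $K=G+\inf\{s\ge0:Q(s)=0\}$. By time reversal, $G$ has the law of the point at which $B(s)-cs$ attains its maximum over $s\ge 0$. This point, like every location of an extremum used below, is a.s.\ unique \cite[Lemma 2.6]{KP90}. Since $Q$ is stationary and $Q(0)>0$ a.s., the age $G$ is uniform on $[0,K]$ given $K$. Thus $G$ has the positive nonincreasing density $p_G(t)=\ee[K^{-1};K>t]$, and
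\begin{equation}\label{eq:KG}
\pp(K>t)=\pp(G>t)+t\,p_G(t).
\end{equation}

\subsection{The Cameron--Martin space}
We refer to \cite{Bog} for the theory of Gaussian measures. Let $\cH$ consist of the functions $f$ on $\rr$ such that $f-f(0)$ lies in the Cameron--Martin space of $B$. The Cameron--Martin product $\ip fg$ and norm $\|f\|$ are extended to $\cH$ so as to vanish on constants. With the squared norm $\|f\|^2+f(0)^2$, the space $\cH$ is a Hilbert space in which $C_c^\infty$ is dense. On $C_c^\infty$,
\[
\ip fg={\rm const}\int|\xi|^{1+2H}\hat f(\xi)\overline{\hat g(\xi)}\dd\xi=\iint\cK(x-y)f(x)g(y)\dd x\dd y,
\]
where $\cK(x)={\rm const}\,|x|^{-2-2H}$. The seminorm $\|\cdot\|$ is invariant under translations, under reflection and under $f\mapsto s^Hf(\cdot/s)$. Moreover $|f(x)-f(y)|\le\|f\||x-y|^H$. Consequently, if $f\in\cH$ has compact support disjoint from that of $\psi\in\cH$, then
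\begin{equation}\label{eq:sep}
|\ip\psi f|\le C\|\psi\|\int|f(x)|\dist(x,\supp\psi)^{-1-H}\dd x.
\end{equation}

Let $\Pi$ be the $\sigma$-finite measure on paths $X$ given by $\Pi[F]=\int_\rr\ee F(y+B)\dd y$. It is invariant under translations and reflection of time. The Cameron--Martin formula reads
\begin{equation}\label{eq:CM}
\Pi[F(X)]=\Pi\big[F(X+\psi)e^{-\ip\psi X-\|\psi\|^2/2}\big],\qquad\psi\in\cH.
\end{equation}
For a nonempty closed set $S$ let $\cH_S=\{f\in\cH:f=0\text{ on }S\}$. Let $\sP_Sf$ be the function of least seminorm that agrees with $f$ on $S$. Under $\Pi$ we have $X=\sP_SX+X^S$. Here $\sP_SX$ is a measurable linear function of $X|_S$, and $X^S$ is an independent centered Gaussian process with Cameron--Martin space $\cH_S$.

\subsection{Log-concave measures}
We use Pr\'ekopa's theorem \cite{Pre}, which states that marginals of log-concave functions are log-concave. We also use the following facts. Part (i) is Borell's lemma \cite{Bor}, part (ii) is Gr\"unbaum's inequality (see \cite{LV}), and part (iii) is due to Harg\'e \cite{Har}.

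\begin{prop}\label{p.lc}
Let $V$ be a random vector with a log-concave law.
\begin{itemize}
\item[(i)] For every seminorm $\mathsf n$ and $s>0$, $\pp(\mathsf n(V)>s\,\ee\,\mathsf n(V))\le Ce^{-s/C}$ with a universal $C$.
\item[(ii)] If $V$ is real-valued, then $\pp(V\ge\ee V)\ge1/e$.
\item[(iii)] If $V$ has a log-concave density with respect to the law of a centered Gaussian vector $V'$, then $\ee F(V-\ee V)\le\ee F(V')$ for every convex $F\ge0$.
\end{itemize}
\end{prop}
These bounds do not involve the dimension. They therefore apply to suprema of countably many measurable linear functionals of a path, which is all that we need.

\section{Main Results}\label{s.main}
We first define the constants in the exponent. For $0<a<b<1$ put
\[
r(y)=|y(y-a)|^{1/2-H}\frac{b-y}{y(1-y)},\qquad \Gamma_H=\frac{\Gamma(3/2-H)}{\Gamma(H+1/2)\Gamma(2-2H)}.
\]
The next statement is an explicit form of the solution found in \cite{MMNU}.

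\begin{prop}\label{p.theta}
There is exactly one pair $0<a<b<1$ such that
\begin{equation}\label{eq:ab}
\int_a^1(1-y)^{2H}r(y)\dd y=0,\qquad \frac{\cos\pi H}{\pi}\int_0^ar(y)\dd y=(1-b)(1-a)^{1/2-H}.
\end{equation}
The rate $\vartheta=\inf\{\|f\|^2/2:f(0)=0,\ f\ge\id\text{ on }[0,1]\}$ equals
\[
\vartheta=\frac{\Gamma_H}{2H}\,a^{1-2H}\Big(b+\frac{(2H-1)a}{4(1-H)}\Big).
\]
\end{prop}

\begin{prop}\label{p.kappa}
There are $\kappa_H,C_H\in(0,\infty)$ such that, as $L\to\infty$,
\[
\ee\exp\Big(-\int_0^L\big(B(s)-\min_{[0,L]}B\big)\dd s\Big)\sim C_H\,L^{1-(2H-1)^2/8}e^{-\kappa_HL}.
\]
\end{prop}

With $a,b$ as in \eqref{eq:ab}, define
\[
\kappa=\kappa_H\int_0^a\Big(\frac{|\cos\pi H|}{\pi H}\,r(y)\Big)^{1/(1+H)}\dd y\in(0,\infty)
\]
and
\[
\Psi(u)=u^{-(2H+1)^2/6}\exp\big(-\vartheta u^2-\kappa u^{1/(1+H)}\big).
\]

\subsection{Long busy periods}\label{s.busy}
\begin{theorem}\label{t.busy}
There is $C_0\in(0,\infty)$, depending only on $H$, such that, as $u=ct^{1-H}\to\infty$,
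\[
\pp(G>t)\sim C_0\,\Psi(u)\times\begin{cases}u^{2H-1},&H>1/2,\\ u^{1/H-2},&H<1/2,\end{cases}
\]
and $\pp(K>t)\sim2(1-H)\vartheta u^2\,\pp(G>t)$.
\end{theorem}

\begin{rem}
The probability $\pp(G>t)$ is also the probability that an initially empty queue has not merged by time $t$ with the stationary queue driven by the same input.
\end{rem}

\subsection{Convergence to stationarity}\label{s.conv}
\begin{theorem}\label{t.conv}
There are $C_1,C_2\in(0,\infty)$, depending only on $H$, such that the following holds as $u=ct^{1-H}\to\infty$. If $H>1/2$, then
\[
D_1(t)\sim C_1\Psi(u),\qquad D_2(t)\sim C_2\,t^Hu^{-1}\Psi(u).
\]
If $H<1/2$, then
\[
D_1(t)\sim C_1u^{1/H+2H-3}\Psi(u),\qquad D_2(t)\sim C_2\,t^Hu^{1/H-3}\Psi(u).
\]
\end{theorem}

\begin{rem}
Like the Pickands constant in \cite{HP99}, the numbers $\kappa_H,C_0,C_1,C_2$ are obtained as limits, and we have no closed form for them. The case $H=1/2$ is explicitly solvable and behaves differently. There $\pp(G>t)$ is asymptotic to a multiple of $u^{-3}e^{-u^2/2}$, with no second term in the exponent.
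\end{rem}

\section{Proofs}\label{s.proofs}
Sections \ref{s.path}--\ref{s.time} contain auxiliary results and the proofs of Propositions \ref{p.theta} and \ref{p.kappa}. Section \ref{s.comp} compares the parameters $u$ and $\lambda u$, and Section \ref{s.end} deduces the theorems.

\subsection{The most likely path}\label{s.path}
Given a solution of \eqref{eq:ab}, define an interval $I=[\alpha,\beta]$, a point $\omega\notin I$ and a positive function $\rho_*$ on $(\alpha,\beta)$ by
\[
\begin{array}{llll}
H>1/2:& I=[0,a],&\omega=1,&\rho_*(x)=\frac{|\cos\pi H|}{\pi H}\,r(x),\\[1mm]
H<1/2:& I=[1-a,1],&\omega=0,&\rho_*(x)=\frac{|\cos\pi H|}{\pi H}\,r(1-x).
\end{array}
\]
We call $\alpha,\beta,\omega$ the \emph{marked points}. To each marked point $z$ we attach a length $\ell_z=u^{-k_z}$. Here $k_\omega=1/H$, $k_z=2/3$ for the endpoint of $I$ that lies in $(0,1)$, and $k_z=2$ for the other endpoint. Thus $0$ and $1$ are always marked, with
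\[
k_0=\max(2,1/H),\qquad k_1=\min(2,1/H).
\]
Near an endpoint $z$, the function $\rho_*$ is $|x-z|^{1/k_z-1-H}$ times a smooth positive function. Put
\[
\fm=\sgn(2H-1)\frac{(1-b)(1-a)^{1/2-H}}{H},\qquad\Lambda_\rho(f)=\int_I\rho f+\fm f(\omega).
\]
By \eqref{eq:ab}, $\Lambda_{\rho_*}$ vanishes on constants. It is bounded on $\cH$, so $\Lambda_{\rho_*}=\ip{f_*}{\cdot}$ for a unique $f_*\in\cH$ with $f_*(0)=0$. Let $h=f_*-\id$.

\begin{lem}\label{l.path}
The function $h$ vanishes on $I\cup\{\omega\}$ and is positive elsewhere in $(-\infty,1]$, with $h(x)\ge|x|/C$ for $x\le-1$. On the outer side of an endpoint $z<1$ of $I$, it equals $|x-z|^{H+1/k_z}$ times a smooth positive function. Near $\omega$ it equals $-\frac\fm2|x-\omega|^{2H}$ plus a smooth function. If $H>1/2$, then $h'(1)<0$.
\end{lem}

\begin{proof}
Let $w(y)=|y(y-a)|^{1/2-H}$. For $x<1$ let $J_x$ be the interval between $x$ and $[0,a]$, which is empty if $x\in[0,a]$. Let $c_x=\cos\pi H$ on $[0,a]$, $c_x=\sin2\pi H$ on $J_x$, and $c_x=0$ elsewhere. The function $(v-x)^{2H-1}v^{1/2-H}(v-a)^{1/2-H}$ of the complex variable $v$ is analytic off $[0,a]\cup J_x$ and equals $1$ at infinity. Computing its jump across the cut and applying Cauchy's formula gives
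\begin{equation}\label{eq:cauchy}
(v-x)^{2H-1}v^{1/2-H}(v-a)^{1/2-H}-1=\frac1\pi\int\frac{c_x(y)(x-y)^{\langle2H-1\rangle}w(y)}{v-y}\dd y.
\end{equation}
For $H<1/2$ take $v=1$ and $v\to0$, and use $r(y)=w(y)\big(\frac by-\frac{1-b}{1-y}\big)$. For $x\ne0,a$ this yields
\begin{equation}\label{eq:pot}
\frac1\pi\int c_x(y)(x-y)^{\langle2H-1\rangle}r(y)\dd y+(1-b)(1-a)^{1/2-H}(1-x)^{2H-1}=1 .
\end{equation}
By analytic continuation in $H$, with $a,b,x$ fixed, \eqref{eq:pot} also holds for $H>1/2$.

Let $\varphi=f_*$ if $H>1/2$, and $\varphi(x)=f_*(1)-f_*(1-x)$ if $H<1/2$. In both cases
\begin{equation}\label{eq:phi}
H\ip\varphi g=(1-b)(1-a)^{1/2-H}g(1)-\frac{\cos\pi H}\pi\int_0^arg .
\end{equation}
Up to a constant, $\varphi(x)$ is the value of this functional, divided by $H$, at $g=-\frac12|x-\cdot|^{2H}$. This gives the form of $h$ near $\omega$. Differentiating in $x$, inserting \eqref{eq:pot} and integrating again, we get
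\[
\varphi(x)=x-\frac{\sin2\pi H}{2\pi H}\int_{J_x}|x-y|^{2H}r(y)\dd y,\qquad x\le1 .
\]
Hence $\varphi=\id$ on $[0,a]$, and $\varphi(1)=1$ by \eqref{eq:ab}. Rescaling $J_x$ to unit length gives the form of $h$ at the endpoints of $I$, with a nonzero Beta integral as leading coefficient.

The measure $(1-y)^{2H}r(y)\dd y$ on $(a,1)$ has total mass zero. It is positive to the left of $b$ and negative to the right. So it gives a positive integral to the decreasing function $((x-y)_+/(1-y))^{2H}$ for $a<x<1$. For $H>1/2$ it gives a negative integral to $1/(1-y)$. This proves the assertions about signs in $[0,1]$.

Finally, $f_*(x)=\int\ee[B(x)B(y)]\,\mu({\rm d}y)$, where $\mu$ is the positive measure $\rho_*(y)\dd y$, plus $\fm\delta_1$ if $H>1/2$. If $H<1/2$, then $f_*\ge0$ on $(-\infty,0]$. If $H>1/2$, then $f_*$ is $C^1$, strictly convex on $(-\infty,0]$, and $f_*'(0)=1$. This proves the assertions for $x<0$.
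\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{p.theta}}]
The first equation in \eqref{eq:ab} says that
\[
b=\int_a^1(1-y)^{2H-1}w(y)\dd y\Big/\int_a^1(1-y)^{2H-1}\frac{w(y)}{y}\dd y .
\]
This defines a continuous function $b(a)\in(a,1)$. Consider now the second equation. As $a\to1$, its left side tends to $\Gamma_H>0$ and its right side tends to $0$. As $a\to0$, its left side is $\Gamma_Hba^{1-2H}+O(a^{2-2H})$. Evaluating Beta integrals, we find that $b\to1-2H$ if $H<1/2$, and that $\Gamma_Hba^{1-2H}\to2H-1$ if $H>1/2$. In both cases the left side is eventually the smaller one. So a solution exists.

Let $f(0)=0$ and $f\ge\id$ on $[0,1]$. By Lemma \ref{l.path}, $\ip{f_*}{f-f_*}=\Lambda_{\rho_*}(f-f_*)\ge0$. Thus $f_*$ is the unique minimizer, and it determines $a$ and $b$. Lastly, $\varphi=\id$ on $[0,a]\cup\{1\}$, so \eqref{eq:phi} with $g=\varphi-1$ gives $2\vartheta=\frac{\cos\pi H}{\pi H}\int_0^a(1-y)r(y)\dd y$. This is a sum of two Beta integrals with the stated value.
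\end{proof}

\subsection{Quadratic forms}
For compactly supported $g$ let $[g]^2=\int(1+|\xi|)^{2H-1}|\hat g(\xi)|^2\dd\xi$. Multiplication by a fixed bump is bounded in this Sobolev norm. Fix a bump $\zeta_*$ equal to $1$ on $[-3,3]$, and put
\[
|f|_*^2=[\zeta_*f]^2+\int_{|y|>3}f(y)^2|y|^{-2-2H}\dd y .
\]
Splitting the frequencies at $R\ge1$ gives
\begin{equation}\label{eq:nash}
[g]\le CR^H\|g\|_{L^1}+C\min\big\{R^{-1}\|g\|,\ R^{-(1-H)/2}\|g\|_{W^{H/2,2}}\big\}.
\end{equation}
We also use the standard bound $\|\zeta f\|\le C(\|f\|+\|\zeta f\|_{L^1})$ for a fixed bump $\zeta$.

Suppose a random function $V$ satisfies $\ee(V(x)-V(y))^2\le C|x-y|^{2H}$, and let $s\le1$. If $\ee\|\zeta V\|_{L^1}^2\le s$, then $\ee\|\zeta V\|^2_{W^{H/2,2}}\le C$ by the double integral formula for this norm. So \eqref{eq:nash} gives
\begin{equation}\label{eq:small}
\begin{aligned}
\ee\|\zeta V\|_{L^1}^2\le s\quad&\Longrightarrow\quad\ee[\zeta V]^2\le Cs^\gamma,\\
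\ee V(x)^2\le s(1+|x|)^{2H}\ \text{ for all }x\quad&\Longrightarrow\quad\ee|V|_*^2\le Cs^\gamma .
\end{aligned}
\end{equation}
In particular $\ee|B|_*^2<\infty$. Hence $|\cdot|_*$ is a Hilbert--Schmidt norm on $\cH$, and a bilinear form that is bounded for $|\cdot|_*$ is of trace class on $\cH$.

For a smooth symmetric function $\Theta$ that vanishes on the diagonal, let
\[
q_\Theta(f,g)=\iint\cK(x-y)\Theta(x,y)f(x)g(y)\dd x\dd y,\qquad q_\Theta(f)=q_\Theta(f,f).
\]
Let $d(x)=\min(x-\alpha,\beta-x)$. For $d_\alpha,d_\beta\le|I|/8$, the \emph{cutoff at depths} $d_\alpha,d_\beta$ is $\chi=\cos\theta$. Here $\theta=0$ outside $[\alpha+d_\alpha,\beta-d_\beta]$, $\theta=\pi/2$ on $[\alpha+2d_\alpha,\beta-2d_\beta]$, and the two transitions are rescaled copies of a fixed smooth monotone profile. With this cutoff we associate
\[
\cT(f)=\int_{\alpha+d_\alpha/2}^{\beta-d_\beta/2}|f(x)|\,d(x)^{-1-H}\dd x .
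\]

\begin{lem}\label{l.form}
{\rm(i)} Let $\Theta$ and its derivatives be bounded, and let $\Theta(x,y)=0$ unless $x$ or $y$ lies in a compact set $J\subset[-2,2]$. If the bump $\zeta$ is supported in $(-3,3)$ and equals $1$ near $J$, then
\[
|q_\Theta(f,g)|\le C\big([\zeta f]\,|g|_*+|f|_*[\zeta g]\big)\le C|f|_*|g|_* .
\]
The constants are at most proportional to a fixed $C^n$-norm of $\Theta$.

{\rm(ii)} For every $\epsilon>0$, uniformly in the depths of the cutoff $\chi$ and in $f\in\cH$,
\[
\|\chi f\|\le C(\|f\|+\cT(f)),\qquad\big|\ip{\chi^2f}f-\|\chi f\|^2\big|\le\epsilon\|f\|^2+C_\epsilon\cT(f)^2 .
\]
\end{lem}

\begin{proof}
(i) First let $f,g$ be supported in a fixed bounded interval. There $\Theta=(x-y)^2\Theta_1$ with $\Theta_1\in C_c^\infty(\rr^2)$. The Fourier transform of $x^2\cK(x)$ is a multiple of $|\xi|^{2H-1}$. This is locally integrable, and $|\hat f(\xi)|\le C(1+|\xi|)[f]$ because of the bounded support. Hence
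\[
\int|\xi|^{2H-1}|\hat f(\xi-\xi_0)|^2\dd\xi\le C(1+|\xi_0|)^2[f]^2 .
\]
Writing $\Theta_1$ as a Fourier integral, we get $|q_\Theta(f,g)|\le C[f][g]$.

In general $q_\Theta((1-\zeta)f,(1-\zeta)g)=0$, so it suffices to bound $q_\Theta(\zeta f,g)$. The part $\zeta_*g$ of $g$ has just been treated. For the remaining part the kernel is smooth in $x$, with all derivatives $O(|y|^{-2-2H})$.

(ii) We have $\|\chi f\|^2+\|f\sin\theta\|^2-\|f\|^2=q_\Theta(f)$ with $\Theta=\cos(\theta(x)-\theta(y))-1$. Also $\ip{\chi^2f}f-\|\chi f\|^2=q_\Theta(f)$ with $\Theta=\frac12(\chi(x)-\chi(y))^2$. We show that both forms are bounded by $\epsilon\|f\|^2+C_\epsilon\cT(f)^2$.

For each endpoint $z$ let $\zeta_z$ be a rescaled bump in $I$. It equals $1$ where $|x-z|/d_z\in[\frac34,3]$ and is supported where $|x-z|/d_z\in[\frac12,4]$. The terms $q_\Theta(\zeta_zf)$ obey the required bound, by scaling, the proof of (i) and \eqref{eq:nash}.

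The remainder has the factor $\Theta(x,y)(1-\sum_z\zeta_z(x)\zeta_z(y))$. Where this is nonzero, one of the variables, say $x$, lies in $[\alpha+d_\alpha,\beta-d_\beta]$, and $|x-y|\ge d(x)/8$. Some point within distance $d(x)/2$ of $x$ has $|f|\le C\cT(f)d(x)^H$. Therefore $|f(y)|\le C(\|f\|+\cT(f))|x-y|^H$. Integrating in $y$ and then in $x$ bounds the remainder by $C(\|f\|+\cT(f))\cT(f)$.
\end{proof}

A \emph{time change} is a smooth increasing diffeomorphism $\phi$ of $\rr$ that is the identity outside $[-2,2]$. It acts on paths by
\[
(U_\phi f)(\phi(x))=\phi'(x)^Hf(x).
\]
Substituting in the double integral shows that $q_\phi(f):=\|U_\phi f\|^2-\|f\|^2$ equals $q_\Theta(f)$ with
\[
\Theta(x,y)=\Big(\frac{\phi'(x)\phi'(y)(x-y)^2}{(\phi(x)-\phi(y))^2}\Big)^{1+H}-1 .
\]
Thus Lemma \ref{l.form}(i) applies, and $q_\phi(X)$ is defined for $\Pi$-almost every path. All estimates below are uniform over families of time changes in which each derivative of $\phi$ and of $\phi^{-1}$ is bounded.

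\subsection{Paths pressed against a wall}\label{s.wall}
In Sections \ref{s.wall}--\ref{s.time}, $I=[\alpha,\beta]$ may be any fixed subinterval of $[0,1]$, and we allow $k_\alpha,k_\beta\in\{2,\frac23,\frac1{1+H}\}$. As before, $\ell_z=u^{-k_z}$. Let $\varrho\ge0$ be a function on $I$ such that, for each endpoint $z$,
\[
\varrho(x)\asymp u|x-z|^{1/k_z-1-H}\ \text{ if }\ell_z\le|x-z|\le|I|/2,\qquad\varrho(x)\le C\ell_z^{-1-H}\ \text{ if }|x-z|<\ell_z .
\]
Define
\[
Y(\varrho)=\Pi\big[e^{-\int_I\varrho X};\,X\ge0\text{ on }I\big],
\]
and let $\qq$ be the corresponding normalized probability measure on paths. It is log-concave. Integrating out the height shows that, under $\qq$, the path $X-X(0)$ has a density proportional to $\exp(-\int_I\varrho(B-\min_IB))$ with respect to the law of $B$. This density is bounded and log-concave. Hence $m:=\ee_\qq X$ belongs to $\cH$, and Proposition \ref{p.lc}(iii) applies to the increments of $X-m$. Let $I^-=[\alpha+3\ell_\alpha,\beta-3\ell_\beta]$.

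\begin{lem}\label{l.mean}
We can write $m=m'+m''$, where $m',m''\ge0$ on $I$ and $m''$ is supported in $I^-$, so that
\[
\|m'\|\le C,\qquad\int_Im+|m''|_*\le u^{-\gamma},\qquad m(z)\le C\ell_z^H\quad(z=\alpha,\beta).
\]
Moreover, $|\ip\psi m|\le C\|\psi\|$ for all $\psi\in\cH_{I^-}$.
\end{lem}

\begin{proof}
{\it Step 1: The force exerted by the wall.} Let $|\varrho|=\int_I\varrho$. For continuous $\psi$,
\[
\Pi\big[e^{-\int\varrho X};X\ge s\psi\text{ on }I\big]=|\varrho|^{-1}\,\ee\exp\Big(-\int_I\varrho B+|\varrho|\min_I(B-s\psi)\Big).
\]
By Pr\'ekopa's theorem, the logarithm of this expression is concave in $s$. Its derivative at $0$ is $-\nu(\psi)$, where the measure $\nu$ is $|\varrho|$ times the $\qq$-law of the minimizer of $X$ on $I$. For $\psi\in\cH$ the derivative can also be computed from \eqref{eq:CM}. Therefore
\begin{equation}\label{eq:nu}
\qq(X\ge\psi\text{ on }I)\le e^{-\nu(\psi)},\qquad\text{and}\quad\nu(\psi)=\ip\psi m+\int_I\varrho\psi\ \text{ for }\psi\in\cH .
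\end{equation}
Let $J\subset I$ be an interval. Apply Proposition \ref{p.lc}(ii) at its midpoint and (iii) to the oscillation of $X-m$. With $\qq$-probability at least $1/4$ we then have $X\ge m-C|J|^H$ within distance $|J|$ of $J$. If $0\le\zeta\le1$ is continuous and supported there, this event implies $X\ge\zeta(m-C|J|^H)$ on $I$. Using \eqref{eq:nu} and letting $\zeta\to1_J$, we obtain
\begin{equation}\label{eq:compl}
\int_Jm\dd\nu\le\log4+C|J|^H\nu(J).
\end{equation}

\step{Step 2: A Caccioppoli-type inequality.} Let $N=u^{1/(1+H)}$, $n_j=32^j$ and $d_{z,j}=(n_j/N)^{k_z(1+H)}$. Then $d_{z,0}=\ell_z$ and $d_{z,j+1}\ge8d_{z,j}$. For $j\ge1$ we have $\varrho\,d^{1+H}\asymp n_j^{1+H}$ at distances from $z$ of order $d_{z,j}$ that exceed $\ell_z$. Let $j_*$ be the first $j$ such that $d_{z,j}>|I|/8$ for some $z$; then $n_{j_*}\asymp N$. For $j<j_*$ let $\chi_j$ be the cutoff at depths $d_{\alpha,j},d_{\beta,j}$, and let $\cT_j$ be the associated value of $\cT(m)$. Put $\chi_{j_*}=1$ and
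\[
E_j=\|\chi_jm\|^2+\int_I\chi_j^2m\varrho .
\]
Then
\begin{equation}\label{eq:Tj}
\cT_j\le C\sum_{j<i\le j_*}E_i\,n_i^{-1-H},\qquad1\le j<j_* .
\end{equation}

Divide $I$ into shells. Shell $0$ at $z$ is $\{|x-z|\le2\ell_z\}$. For $0<i<j_*$, shell $i$ at $z$ is $\{2d_{z,i-1}<|x-z|\le2d_{z,i}\}$. Shell $j_*$ is the rest of $I$. Cut each shell of index $i$ into $n_i$ equal intervals, and sum \eqref{eq:compl} over the shells with $i\le j$. This gives
\[
\nu(\chi_j^2m)\le Cn_j+C\nu(b_j),\qquad b_j=\sum_{z}\sum_{i\le j}(d_{z,i}/n_i)^H\zeta_{z,i}.
\]
Here $\zeta_{z,i}$ is a bump on scale $d_{z,i}$ that equals $1$ on the shell. It vanishes within distance $d_{z,i-1}$ of $z$ if $i>0$ (for $i=j_*$, at both endpoints), and beyond distance $3d_{z,i}$ if $i<j_*$. By scaling, $\|b_j\|\le C\sum_in_i^{-H}\le C$ and $\int\varrho b_j\le Cn_j$. So \eqref{eq:nu} yields
\begin{equation}\label{eq:en}
\ip{\chi_j^2m}m+\int_I\chi_j^2m\varrho\le Cn_j+C|\ip{b_j}m| .
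\end{equation}
For $j=j_*$ this gives $E_{j_*}\le Cn_{j_*}$.

For $1\le j<j_*$ write $m=f+(m-f)$ with $f=\chi_{j+1}m$. Then $\chi_jf=\chi_jm$ and $\|f\|^2\le E_{j+1}$. By \eqref{eq:sep}, $|\ip\psi{m-f}|\le C\|\psi\|\cT_j$ for $\psi=\chi_j^2m$ and for $\psi=b_j$. By Lemma \ref{l.form}(ii),
\[
\|\chi_j^2m\|\le C(\|f\|+\cT_j),\qquad\ip{\chi_j^2m}f\ge\|\chi_jm\|^2-\epsilon\|f\|^2-C_\epsilon\cT_j^2 .
\]
Inserting these bounds in \eqref{eq:en} and using Young's inequality, we get
\begin{equation}\label{eq:rec}
E_j\le\tfrac1{64}E_{j+1}+C(n_j+\cT_j^2).
\end{equation}

\step{Step 3: Iteration.} Suppose that $E_i\le An_i$ for all $i>j$. Then \eqref{eq:Tj} and \eqref{eq:rec} give $E_j\le(A/2+C)n_j+CA^2$. Choose $A$ large, and then $j_0\ge1$ large, both independent of $u$. Downward induction shows that $E_j\le An_j$ for $j_0\le j\le j_*$. Also $\cT_{j_0}\le C$.

Put $m'=\chi_{j_0+1}m$. Then $\|m'\|\le C$, and \eqref{eq:sep} gives the last claim of the lemma. Since $E_{j_0}\le C$, some point of $I$ at a distance between $\ell_z$ and $2\ell_z$ from $z$ has $m\le C\ell_z^H$. As $\|m'\|\le C$, the same bound holds within distance $d_{z,j_0}$ of $z$. Next, because $k_z(1+H)^2>H$,
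\[
\int_Im\le C\sum_z\sum_{j\le j_*}d_{z,j}^{1+H}n_j^{-H}\le CN^{-H}.
\]
Finally $\|m''\|\le CN^{1/2}$. So \eqref{eq:nash} with $R=N^{(H+1/2)/(1+H)}$ gives $[m'']\le CN^{-H/(2+2H)}$.
\end{proof}

The next lemma says that, seen from a distance, the wall pins the path to zero. Let $S$ be either $I$ or $I\cup\{\omega\}$, and let $S_\eta$ be its closed $\eta$-neighborhood. Let $\zeta_\omega$ be a fixed bump that equals $1$ near $\omega$ and vanishes near $I$. If $S=I$, all terms involving $\omega$ are to be omitted. Write $\sP=\sP_{S_\eta}$ and $\sP'f=\sP(f-f(\omega)\zeta_\omega)$.

\begin{lem}\label{l.pin}
Let $\zeta$ be a fixed bump supported in $(\alpha,\beta)$, and let $\psi\in\cH_{I^-}$. Then
\[
\ee_\qq|X|_*\le C,\qquad\ee_\qq[\zeta X]\le u^{-\gamma},\qquad\ee_\qq|\ip\psi X|\le C\|\psi\| .
\]
There is $\gamma_0\in(0,1/2)$ such that, for $\eta=u^{-\gamma_0}$,
\[
\ee_\qq|\sP'X|_*\le u^{-\gamma},\qquad\ee|X^S-X^{S_\eta}|_*^2\le u^{-\gamma}.
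\]
\end{lem}

\begin{proof}
Let $V=X-m''$. By Lemma \ref{l.mean} and Proposition \ref{p.lc},
\begin{equation}\label{eq:V}
\ee_\qq\ip gV^2\le C\|g\|^2\ \ (g\in\cH),\qquad\ee_\qq V(x)^2\le C(1+|x|)^{2H},\qquad\ee_\qq\Big(\int_I|V|\Big)^2\le u^{-\gamma}.
\end{equation}
The first three claims follow from this, \eqref{eq:small} and Lemma \ref{l.mean}.

\step{Step 1: Conditional variances.} Let $v_F(x)=\sup\{f(x):f\in\cH_F,\|f\|\le1\}$. This is the standard deviation of $X^F(x)$. Put $S^-=[\alpha+2\eta,\beta-2\eta]\cup\{\omega\}$. We claim that, for small $\eta$,
\begin{equation}\label{eq:var}
v_{S^-}(x)^2-v_{S_\eta}(x)^2\le C\eta^\gamma(1+|x|)^{2H}.
\end{equation}
Let $F=[\alpha-\eta,\beta+\eta]\cup\{\omega\}$. Some time change $\phi$ with $\phi-\id=O(\eta)$ in every $C^n$-norm maps $S^-$ onto $F$. By Lemma \ref{l.form}(i), $\|U_\phi f\|\le(1+C\eta)\|f\|$ on $\cH_{S^-}$. Hence $v_{S^-}(x)\le(1+C\eta)v_F(x)+C\eta^H$.

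It remains to pass from $F$ to $S_\eta$. Translate so that $\omega=0$, and put $s=\sqrt\eta$. If $|x|\le s$, then $v_F(x)\le s^H$, which suffices. Otherwise let $g$ attain the supremum defining $v_F(x)$. It is orthogonal to every element of $\cH_F$ that vanishes at $x$. Let $\zeta_1$ be a bump supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. The reproducing property then gives
\[
g(y)=\tfrac12\big\langle g,\,(1-\zeta_1(\cdot/s))\,(|y|^{2H}+|\cdot|^{2H}-|\cdot-y|^{2H})\big\rangle .
\]
By scaling, $g(sy)=s^H(c_1|y|^{2H}+g_1(y))$ for $|y|\le1/4$. Here $|c_1|\le C$, the derivatives of $g_1$ are bounded, and $g_1(0)=0$. Therefore $\|\zeta_1(\cdot/2\eta)g\|\le C(s^H+s^{1-H})$. Subtracting this piece from $g$ leaves an element of $\cH_{S_\eta}$ with the same value at $x$. This proves \eqref{eq:var}.

The process $X^S-X^{S_\eta}$ has variance $v_S^2-v_{S_\eta}^2$, and its increments have variance at most $|x-y|^{2H}$. So the last claim of the lemma follows from \eqref{eq:var} and \eqref{eq:small}.

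\step{Step 2: The conditional mean.} If $f\in\cH$ is supported in $I$, then $f-\sP f$ is the projection of $f$ onto $\cH_{S_\eta}$. By \eqref{eq:sep},
\begin{equation}\label{eq:inside}
\|f-\sP f\|\le C\eta^{-1-H}\int_I|f| .
\end{equation}
If instead $f\in\cH_{S^-}$, then $|\sP f(x)|\le\|f\|(v_{S^-}(x)^2-v_{S_\eta}(x)^2)^{1/2}$.

Split a general $f$ with $f(\omega)=0$ as $\chi f+(1-\chi)f$, using the cutoff at depths $\eta,\eta$. Apply the two bounds above, Lemma \ref{l.form}(ii), and the inequality $\sup_I|f|\le\eta^H\|f\|+\eta^{-1}\int_I|f|$. Since also $|f(\omega)|\le C(\|f\|+\int_I|f|)$ for every $f\in\cH$, we obtain
\[
|\sP'f(x)|\le C(1+|x|)^H\Big(\eta^\gamma\|f\|+\eta^{-2}\int_I|f|\Big),\qquad f\in\cH .
\]
By the Hahn--Banach theorem, $\sP'f(x)=\ip{g_x}f+\int_Ia_xf$, where $\|g_x\|$ and $\sup|a_x|$ are bounded by the two coefficients. This identity extends to $\Pi$-almost all paths. If $\gamma_0$ is small, \eqref{eq:V} now gives $\ee_\qq(\sP'V(x))^2\le u^{-\gamma}(1+|x|)^{2H}$. Since $\sP$ is a contraction, \eqref{eq:V} also bounds the second moments of the increments of $\sP'V$ by $C|x-y|^{2H}$. So $\ee_\qq|\sP'V|_*\le u^{-\gamma}$ by \eqref{eq:small}. Finally, $|\sP'm''|_*\le u^{-\gamma}$ by \eqref{eq:inside} and Lemma \ref{l.mean}.
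\end{proof}
From now on $\eta=u^{-\gamma_0}$.

\subsection{An exchange inequality}
Fix $\theta\in C_c^\infty(\alpha,\beta)$ and put $\chi=\sin^2\theta$. Fix also a bump $\zeta$ supported in $(\alpha,\beta)$ that equals $1$ near $\supp\theta$.

\begin{lem}\label{l.swap}
Let $F_1,\dots,F_4\ge0$ be measurable functionals such that, for all paths $f,g$,
\[
F_1(f)F_2(g)\le F_3\big((1-\chi)f+\chi g\big)\,F_4\big(\chi f+(1-\chi)g\big).
\]
Let $\cG=\{[\zeta X]\le A_1,\ |X|_*\le A_2\}$. Then
\[
\Pi[F_1;\cG]\,\Pi[F_2;\cG]\le e^{CA_1A_2}\,\Pi[F_3]\,\Pi[F_4].
\]
\end{lem}

\begin{proof}
{\it Step 1: Lebesgue measure.} Let functions $f_1,\dots,f_4\ge0$ on $\rr^n$ satisfy the hypothesis, with $\chi\in[0,1]^n$ acting coordinatewise. We claim that $\int f_1\int f_2\le\int f_3\int f_4$. For scalar $\chi$ this is in \cite{CEM}. By Fubini's theorem and induction it suffices to take $n=1$, with $\int f_1$ and $\int f_2$ positive and finite.

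Let $x(s),y(s)$ be the quantile functions of the normalized $f_1,f_2$. Then $f_1(x)x'=\int f_1$ and $f_2(y)y'=\int f_2$ almost everywhere. The increasing functions $\tilde x=(1-\chi)x+\chi y$ and $\tilde y=\chi x+(1-\chi)y$ satisfy $\tilde x'\tilde y'\ge x'y'$. By the Cauchy--Schwarz inequality,
\[
\int f_3\int f_4\ge\Big(\int_0^1\sqrt{f_3(\tilde x)f_4(\tilde y)\,\tilde x'\tilde y'}\dd s\Big)^2\ge\int f_1\int f_2 .
\]

\step{Step 2: The energy.} Let $f,g\in\cH$, $D=f-g$, $\tilde f=f-\chi D$ and $\tilde g=g+\chi D$. With $\Theta=\sin^2(\theta(x)-\theta(y))$,
\begin{equation}\label{eq:excess}
\|\tilde f\|^2+\|\tilde g\|^2-\|f\|^2-\|g\|^2=-q_\Theta(D)-2\|D\sin\theta\cos\theta\|^2\le C[\zeta D]\,|D|_* .
\end{equation}

\step{Step 3: Approximation.} Absorb $1_\cG$ into $F_1$ and $F_2$. Let $T$ be a finite set of times, and fix $\epsilon\in(0,1/2)$. The marginal of $\Pi$ on $\rr^T$ has a density proportional to $\exp(-\|\sP_Tx\|^2/2)$. For $i=3,4$ let $\bar F_i(x)=\ee F_i(\sP_Tx+X^T)$. For $i=1,2$ let $\bar F_i(x)$ be the largest $s$ such that $\pp(F_i(\sP_Tx+X^T)\ge s)\ge1-\epsilon$.

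Take $x,y\in\rr^T$ with $\bar F_1(x)\bar F_2(y)>0$, and let $f=\sP_Tx$, $g=\sP_Ty$. With positive probability both $f+X^T$ and $g+X^T$ lie in $\cG$. Hence the right side of \eqref{eq:excess} is at most $CA_1A_2$. We have $\tilde f=\sP_T\tilde x+\psi$ and $\tilde g=\sP_T\tilde y-\psi$ with the same $\psi\in\cH_T$. The Cameron--Martin formula for $X^T$ and the Cauchy--Schwarz inequality give
\[
e^{\|\psi\|^2}\bar F_3(\tilde x)\bar F_4(\tilde y)\ge\Big(\ee\sqrt{F_3(\tilde f+X^T)F_4(\tilde g+X^T)}\Big)^2\ge(1-2\epsilon)^2\bar F_1(x)\bar F_2(y).
\]
Also $\|\tilde f\|^2+\|\tilde g\|^2=\|\sP_T\tilde x\|^2+\|\sP_T\tilde y\|^2+2\|\psi\|^2$. So Step 1 applies to the functions $\bar F_i\exp(-\|\sP_T\cdot\|^2/2)$, and yields
\[
(1-2\epsilon)^2\,\Pi[\bar F_1]\,\Pi[\bar F_2]\le e^{CA_1A_2}\,\Pi[F_3]\,\Pi[F_4].
\]
Let $T$ increase to a dense set. By martingale convergence, $\liminf\bar F_i(X|_T)\ge F_i(X)$ almost everywhere for $i=1,2$. Apply Fatou's lemma and let $\epsilon\to0$.
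\end{proof}

\subsection{The Jacobian of a time change}\label{s.time}
Put $\fb=(2H+1)^2/16$. For a time change $\phi$ that fixes $\alpha,\beta,\omega$, define
\[
\cA(\phi)=\big(\phi'(\alpha)\phi'(\beta)\big)^{\fb}\,\phi'(\omega)^H .
\]
As before, $\omega$ is omitted if $S=I$.

\begin{lem}\label{l.time}
{\rm(i)} There is a constant $J_\phi$ such that $\Pi[F]=J_\phi\,\Pi[F(U_\phi X)e^{-q_\phi(X)/2}]$ for all $F\ge0$.

{\rm(ii)} $J_\phi\,\ee e^{-q_\phi(X^S)/2}=\cA(\phi)$.

{\rm(iii)} Let $\mathbb M$ be a probability measure whose $\Pi$-density depends only on $X|_{S_\eta}$. Let $\psi\in\cH$, and let $\cG$ be an event with $\mathbb M$-negligible complement on which $|\sP X|_*+|\psi|_*\le u^{-\gamma}$. Then, for every $F$ with values in $[0,1]$ that depends only on $X|_{S_\eta}$,
\[
J_\phi\,\ee_{\mathbb M}\big[Fe^{-q_\phi(X+\psi)/2};\cG\big]\ge(1-u^{-\gamma})\cA(\phi)\,\ee_{\mathbb M}F-e^{-u^\gamma}.
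\]
\end{lem}

\begin{proof}
For an invertible operator $U$ on a Hilbert space with $U^*U-1$ of trace class, let $\Det U=\det(U^*U)^{1/2}$. This quantity is multiplicative. If $U$ maps a closed subspace onto itself, then $\Det U$ is the product of its values on the subspace and on the quotient, by the Schur complement formula. Give $\cH$ the squared norm $\|f\|^2+f(\alpha)^2$, and write $U=U_\phi$. By Lemma \ref{l.form}(i), $U^*U-1$ is of trace class and depends smoothly on $\phi$ in trace norm.

(i) Let $B_\alpha=B(\cdot-\alpha)$. The process $U^{-1}B_\alpha$ has Cameron--Martin norm $\|Uf\|$ on $\cH_{\{\alpha\}}$. Diagonalizing $q_\phi$, we see that its law has the density $\Det(U|\cH_{\{\alpha\}})e^{-q_\phi/2}$ with respect to that of $B_\alpha$. By the Cameron--Martin formula, the same expression is the density of $U^{-1}(\phi'(\alpha)^Hy+B_\alpha)$ with respect to $y+B_\alpha$. Integrating over $y$ proves (i), with $J_\phi=\phi'(\alpha)^H\Det(U|\cH_{\{\alpha\}})=\Det U$.

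(ii) In the same way, $\ee e^{-q_\phi(X^S)/2}=1/\Det(U|\cH_S)$. So the left side of (ii) is $\Det(U|\cH/\cH_S)$. On the line $\cH_I/\cH_{I\cup\{\omega\}}$, the operator $U$ is multiplication by $\phi'(\omega)^H$. We may therefore assume that $S=I$. After an affine change of variable we take $I=[-1,1]$.

The space $\cH/\cH_I$ consists of restrictions to $I$, so the determinant depends only on $\phi|_I$. Take a smooth path $\phi_s$ from $\id$ to $\phi$ that fixes $\pm1$. By multiplicativity, the logarithmic derivative of the determinant is $\tau(\dot\phi_s\circ\phi_s^{-1})$, where $\tau$ is a continuous linear functional on smooth vector fields that vanish at $\pm1$. We must show that
\begin{equation}\label{eq:tau}
\tau(\xi)=\fb\,(\xi'(-1)+\xi'(1)).
\end{equation}
Again by multiplicativity, $\tau$ vanishes on Lie brackets. The bracket of $1-x^2$ and $(1-x^2)x^n$ is $n(1-x^2)^2x^{n-1}$. Since polynomials are dense, it suffices to check \eqref{eq:tau} for $\xi=1-x^2$ and $\xi=x^3-x$.

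The derivative of $U$ in the direction $\xi$ is $-L$, where $Lf=\xi f'-H\xi'f$. Hence $-\tau(\xi)$ is the limit, as $n\to\infty$, of the trace $t_n$ of the orthogonal compression of $L$ to polynomials of degree at most $n$. Let $e_n$ be the monic orthogonal polynomials of $\cH/\cH_I$.

Expand \eqref{eq:cauchy} in powers of $1/v$, for $x\in[0,a]$, and transfer the result to $[-1,1]$. It shows that, for a polynomial $g$ of degree $n-1$, the functional $f\mapsto\int_{-1}^1f'(y)g(y)(1-y^2)^{1/2-H}\dd y$ is represented on $I$ by a polynomial of degree exactly $n$. This is a classical property of Riesz kernels. It follows that the $e_n'$ are orthogonal for the weight $(1-y^2)^{1/2-H}$, so they are Gegenbauer polynomials. For $n\ge3$ this gives
\[
e_n=x^n-c_nx^{n-2}+\cdots,\qquad c_n=\frac{n(n-1)}{4(n-1-H)} .
\]
The projections of $x^{n+1}$ and $x^{n+2}$ are $x^{n+1}-e_{n+1}$ and $x^{n+2}-e_{n+2}$. We can now compute $t_n$ in the basis of monomials. For $\xi=1-x^2$ all diagonal entries vanish, in agreement with \eqref{eq:tau}. For $\xi=x^3-x$ we have $Lx^j=(j-3H)x^{j+2}-(j-H)x^j$, so
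\[
t_n=(n-3H)c_{n+2}+(n-1-3H)c_{n+1}-\sum_{j=0}^n(j-H).
\]
Put $k=n+1-H$. The first term is $\frac14(k^2-1-3H-3H^2)+o(1)$. The second is the same with $k-1$ in place of $k$. The sum equals $\frac12(k^2-k-H-H^2)$. Thus $t_n\to-(H+\frac12)^2=-4\fb$. Since $\xi'(\pm1)=2$, this proves \eqref{eq:tau}.

(iii) Let $T(q)=\min(e^{-q/2},u^\delta)$ with $\delta>0$ small. This function is $u^\delta$-Lipschitz. As $U^{-1}$ is bounded, $e^{-q_\phi(X^S)/2}$ has a bounded moment of some order greater than $1$. So replacing it by $T(q_\phi(X^S))$ changes its mean by at most $u^{-\gamma}$. Given $X|_{S_\eta}$, we have $X=\sP X+X^{S_\eta}$ under $\mathbb M$. By Lemmas \ref{l.form}(i) and \ref{l.pin}, and by (ii),
\[
J_\phi\,\ee_{\mathbb M}\big[T(q_\phi(X+\psi))\,\big|\,X|_{S_\eta}\big]=\cA(\phi)+O(u^{-\gamma})
\]
on the event where $|\sP X|_*+|\psi|_*$ obeys the assumed bound. Multiply by $F$ and integrate. Since $T\le u^\delta$, restricting to $\cG$ costs at most $e^{-u^\gamma}$.
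\end{proof}

\begin{lem}\label{l.plain}
Let $\varrho=u\rho$, where $\log\rho$ ranges over a bounded subset of $C^\infty(I)$. There are constants $\kappa_H>0$ and $C_I\in\rr$ such that, uniformly,
\[
\log Y(\varrho)=-\kappa_H\int_I\varrho^{1/(1+H)}-\frac{\fb}{1+H}\log\big(\varrho(\alpha)\varrho(\beta)\big)+C_I+O(u^{-\gamma}).
\]
\end{lem}

\begin{proof}[{\bf Proof of Lemma \ref{l.plain} and Proposition \ref{p.kappa}}]
Here $S=I$ and $k_\alpha=k_\beta=1/(1+H)$. Let $L=\int_I\varrho^{1/(1+H)}$, and let $\varrho_L$ be the constant $(L/|I|)^{1+H}$. Put $\mathcal F(L)=\log Y(\varrho_L)+2\fb\log(L/|I|)$.

Choose a time change that fixes $\alpha,\beta$ and has $\phi'=|I|\varrho^{1/(1+H)}/L$ on $I$. Then $\int_I\varrho_LU_\phi X=\int_I\varrho X$. By Lemma \ref{l.pin} and Proposition \ref{p.lc}(i), Lemma \ref{l.time}(iii) applies to $\mathbb M=\qq$. Using it for both $\phi$ and $\phi^{-1}$, we get
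\begin{equation}\label{eq:YF}
\log Y(\varrho)=\mathcal F(L)-\frac\fb{1+H}\log\big(\varrho(\alpha)\varrho(\beta)\big)+O(u^{-\gamma}).
\end{equation}

Now let $L$ be large, $u=L^{1+H}$, $L_1,L_2\in[L,2L]$ and $s\in[0,L]$. Fix a function $\chi$ as in Lemma \ref{l.swap} that equals $1$ on an interval $J$. Choose admissible functions $\varrho_{ij}$, for $i=1,2$ and $j=0,1$, with $\int_I\varrho_{ij}^{1/(1+H)}=L_i+js$. We require that $\varrho_{ij}$ does not depend on $j$ outside $J$, and does not depend on $i$ on $\supp\chi$. Then the integrands of $Y(\varrho_{10}),Y(\varrho_{21}),Y(\varrho_{11}),Y(\varrho_{20})$, in this order, satisfy the hypothesis of Lemma \ref{l.swap}. The same is true with the two pairs interchanged. By Lemma \ref{l.pin} and Proposition \ref{p.lc}(i), we can take $A_1A_2\le u^{-\gamma}$ with $\cG^c$ negligible in all four models. So \eqref{eq:YF} gives
\[
\mathcal F(L_1+s)-\mathcal F(L_1)=\mathcal F(L_2+s)-\mathcal F(L_2)+O(L^{-\gamma}).
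\]
Summing over dyadic scales shows that $\mathcal F(L+s)-\mathcal F(L)$ converges as $L\to\infty$, with error $O(L^{-\gamma})$ uniformly in $s\le L$. The limit is measurable and additive in $s$, so it equals $-\kappa_Hs$ for some $\kappa_H$. A second dyadic summation gives $\mathcal F(L)=-\kappa_HL+C_I+O(L^{-\gamma})$.

By self-similarity, the expectation in Proposition \ref{p.kappa} equals $|I|\varrho_LY(\varrho_L)$. This gives its asymptotics and shows that $\kappa_H$ does not depend on $I$.

It remains to prove that $\kappa_H>0$. Take $0\ne\psi\in C_c^\infty(0,1)$ with $\int\psi=0$ and $|\psi|\le1$. Let $\xi_j=\int\psi(s-j)B(s)\dd s$. Then $\int_0^L(B-\min B)\ge\sum_{0\le j\le L-1}|\xi_j|$. Adding $\psi(\cdot-j)\in\cH$ to $B$ changes $\xi_j$ and no other $\xi_i$. Hence the conditional variance of $\xi_j$ given the others is bounded below. Successive conditioning shows that the expectation decays exponentially.
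\end{proof}

\subsection{Comparison of two scales}\label{s.comp}
We return to the setting of Section \ref{s.path}, with $S=I\cup\{\omega\}$. Near each marked point $z$ choose a smooth coordinate $s_z$ with $s_z(z)=0$ and $s_z'(z)=1$. We take $s_\omega(x)=x-\omega$. At an endpoint we require that $|\int_z^x\rho_*^{1/(1+H)}|$ be proportional to $|s_z(x)|^{1/(k_z(1+H))}$ for $x\in I$ near $z$. This is possible by the local form of $\rho_*$.

Fix a smooth vector field supported in $(-2,2)$ that equals $-k_zs_z/s_z'$ near each $z$. For $\lambda\in[\frac12,2]$ let $\phi_\lambda$ be its flow at time $\log\lambda$. Then $s_z\circ\phi_\lambda=\lambda^{-k_z}s_z$ near $z$. Put $\rho_\lambda=\lambda(\rho_*\circ\phi_\lambda)(\phi_\lambda')^{1+H}$. By the choice of $s_z$, we have $\rho_\lambda=\rho_*$ outside a fixed compact interval $J\subset(\alpha,\beta)$. Moreover,
\begin{equation}\label{eq:flow}
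\begin{gathered}
\lambda\Lambda_{\rho_*}(U_{\phi_\lambda}X)=\Lambda_{\rho_\lambda}(X),\qquad\int_I\rho_\lambda^{1/(1+H)}=\int_I(\lambda\rho_*)^{1/(1+H)},\\
\cA(\phi_\lambda)=\lambda^{-1-(2+2/3)\fb}=\lambda^{-1-(2H+1)^2/6}.
\end{gathered}
\end{equation}

Let $O=[-\tilde\ell,0]$ be the interval on which $-\ell_0\le s_0\le0$, so that $\tilde\ell\sim\ell_0$. Define the sets of paths
\begin{align*}
\cE_0&=\{W:\ W\ge0\text{ on }[0,1],\ \min\nolimits_OW<0\},\\
\cE_\varepsilon&=\{W:\ W\ge0\text{ on }(-\infty,1],\ \min\nolimits_O(s_0')^HW\le\varepsilon\ell_0^H\},\qquad\varepsilon>0 .
\end{align*}
The operator $U_{\phi_\lambda}$ maps each of these sets, at parameter $u$, onto the same set at parameter $\lambda u$. Let $\cE=\cE_\varepsilon$. Everything in this subsection is uniform in $\varepsilon\in[0,1]$ and $\lambda\in[\frac12,2]$. Consider the measure
\[
Z_{u,\lambda}({\rm d}X)=1\{X+uh\in\cE\}\,e^{-u\Lambda_{\rho_\lambda}(X)}\,\Pi({\rm d}X).
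\]
Let $Z^+_{u,\lambda}$ be the larger measure obtained by imposing the constraint $W\ge0$ only within $S_\eta$. Its density depends only on $X|_{S_\eta}$.

Let $\delta_0=\min(H,1-H)/4$ and $\varpi(s)=\max(s^{H-\delta_0},s^{H+\delta_0})$. With $z$ running over the marked points, define
\[
\cN_0(X)=\max_z\sup_{x\notin I^-}\frac{|X(x)-X(z)|}{\ell_z^H\varpi(|x-z|/\ell_z)},\qquad\cN(X)=\cN_0(X)+\max_z\frac{|X(z)|}{\ell_z^H}.
\]
Let $x\in(-\infty,1]\setminus I$, and let $z$ be the nearest marked point. By Lemma \ref{l.path},
\begin{equation}\label{eq:gap}
uh(x)\ge C^{-1}\ell_z^H\,s^{\delta_0}\varpi(s)\qquad\text{if }s=|x-z|/\ell_z\ge1 .
\end{equation}
The sets $\cE$ are not convex. The next lemma transfers to them the estimates of Section \ref{s.wall}.

\begin{lem}\label{l.typ}
The measures $Z_{u,\lambda}$ and $Z^+_{u,\lambda}$ are finite and nonzero. Fix $\delta>0$ and a bump $\zeta$ supported in $(\alpha,\beta)$, and let $\psi\in\cH_{I^-}$. Outside an event that is negligible for the normalization of $Z^+_{u,\lambda}$, we have $X+uh\in\cE$ and
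\[
\cN(X)+|X|_*\le u^\delta,\qquad|\ip\psi X|\le u^\delta\|\psi\|,\qquad[\zeta X]+|\sP X|_*\le u^{-\gamma}.
\]
The exponent in the last inequality does not depend on $\delta$.
\end{lem}

\begin{proof}
Let $\varrho=u\rho_\lambda$ on $[\alpha+\ell_\alpha,\beta-\ell_\beta]$ and $\varrho=0$ elsewhere. Let $Y=Y(\varrho)$ and $\qq$ be as in Section \ref{s.wall}. Lemma \ref{l.mean} gives $\cN_0(m)\le C$. By Proposition \ref{p.lc}(iii), scaling and Fernique's theorem, $\ee_\qq e^{p\cN_0}\le C_p$ for every $p$. Put $\bar\varepsilon=\varepsilon$ if $\varepsilon>0$, and $\bar\varepsilon=1$ if $\varepsilon=0$.

\step{Step 1: Upper bound.} Under $Z^+_{u,\lambda}$ we have $X\ge0$ on $S$, and $X\le C\ell_0^H$ somewhere in $O$. Hence $X(0)\le C(1+\cN_0)\ell_0^H$. All terms of $u\Lambda_{\rho_\lambda}(X)-\int\varrho X$ are nonnegative, with one exception. If $H<1/2$, it is $u\fm X(0)=\fm X(0)/\ell_0^H$. If $H>1/2$, it is
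\[
u\int_0^{\ell_0}\rho_\lambda X=u\int_0^{\ell_0}\rho_\lambda\,(X-X(0))+O(\ell_0^{-H})X(0).
\]
In both cases its modulus is at most $C(1+\cN_0)$. Therefore
\begin{equation}\label{eq:dens}
\frac{{\rm d}Z^+_{u,\lambda}}{{\rm d}\qq}\le Y\exp\big(C(1+\cN_0)-u|\fm X(\omega)|\big).
\end{equation}
The same bound holds for $\varepsilon=3$.

For $0<\varepsilon\le1$ we gain a factor $\varepsilon$ by averaging over the addition of a constant $y\in[0,\ell_0^H]$. This addition preserves $\Pi$. It changes $u\Lambda_{\rho_\lambda}$ by $O(1)$, because $u\ell_0^H\le1$. It turns a path admissible for $\varepsilon$ into one admissible for $3$. A given path arises in this way only for a set of $y$ of length at most $2\varepsilon\ell_0^H$. So \eqref{eq:dens} and the Cauchy--Schwarz inequality give, for all $\varepsilon\in[0,1]$ and every event $\mathcal B$,
\begin{equation}\label{eq:up}
Z^+_{u,\lambda}(\mathcal B)\le C\bar\varepsilon\,Y\,\ee_\qq\big[e^{-2u|\fm X(\omega)|};\,\mathcal B+[0,\ell_0^H]\big]^{1/2}.
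\end{equation}

\step{Step 2: Lower bound.} We show that
\begin{equation}\label{eq:low}
Z_{u,\lambda}[1]\ge\bar\varepsilon\,Y/(Cu).
\end{equation}
For a large constant $A$, with $\qq$-probability at least $3/4$ we have $\cN_0\le A$, $|X(\omega)|\le A$, and $X(z)\le A\ell_z^H$ at both endpoints. For such a path, the set of $y\in[-A-1,A+1]$ with $|X(\omega)+y|\le1/u$ has length $2/u$. For these $y$ we have $\cN(X+y\zeta_\omega)\le C$.

By \eqref{eq:gap}, there is a function $\psi_1=\sum_z\ell_z^H\tilde\zeta_z((\cdot-z)/\ell_z)\in\cH_{I^-}$, built from fixed bumps $\tilde\zeta_z$, with the following property. For all these $X$ and $y$, the path $W=X+y\zeta_\omega+\psi_1+uh$ is nonnegative on $(-\infty,1]$ and lies between $2\ell_0^H$ and $C\ell_0^H$ on $O$.

Let $\psi_2=\ell_0^H\tilde\zeta(\cdot/\ell_0)$, where $\tilde\zeta\neq0$ is a fixed bump supported in $(-\frac12,0)$. The quantity $\ell_0^{-H}\min_O(s_0')^H(W-s\psi_2)$ is Lipschitz in $s$. It passes from above $1$ to below $-1$ as $s$ runs through a fixed interval $[0,C]$. Hence $W-s\psi_2\in\cE$ for a set of $s\in[0,C]$ of length at least $\bar\varepsilon/C$.

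The functions $\zeta_\omega,\psi_1,\psi_2$ lie in $\cH_{I^-}$ and have bounded norms. By Lemma \ref{l.pin} we may also require their pairings with $X$ to be bounded, keeping $\qq$-probability at least $1/2$. On this event the Cameron--Martin factor of the shift $y\zeta_\omega+\psi_1-s\psi_2$ is bounded below. Since $\cN$ is bounded on the shifted path and $\int\varrho\psi_1\le C$, the value of $u\Lambda_{\rho_\lambda}$ on that path is at most $\int\varrho X+C$. Applying \eqref{eq:CM} and averaging over $(y,s)$ proves \eqref{eq:low}.

\step{Step 3: Conclusion.} Let $\mathsf n$ be one of the seminorms $\cN_0$, $|X(\alpha)|$, $|X(\beta)|$, or one of those in Lemma \ref{l.pin}. By \eqref{eq:up}, \eqref{eq:low} and Proposition \ref{p.lc}(i), for every $\delta'>0$ the event
\[
\mathsf n(X)>u^{\delta'}\ee_\qq\,\mathsf n(X)+\ell_0^H\,\mathsf n(1)
\]
is negligible. So is the event $|X(\omega)|>u^{\delta'-1}$. Since $\ell_0\le\ell_z$ for all $z$ and $|\sP\zeta_\omega|_*\le C$, the displayed bounds follow. Finally, if $\cN(X)\le u^{\delta'}$ with $\delta'$ small, then \eqref{eq:gap} gives $X+uh\ge0$ on $(-\infty,1]\setminus S_\eta$.
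\end{proof}

For a function $g$ on $\rr$, let $Z_{u,\lambda}[g]$ denote the integral of $g(X(1)/\ell_1^H)$. Put
\[
\hat Z_u[g]=u^{1+(2H+1)^2/6}\,e^{\kappa u^{1/(1+H)}}Z_{u,1}[g].
\]

\begin{prop}\label{p.comp}
There is $\gamma_1\in(0,1)$ with the following property. Let $\Delta_u=u^{-\gamma_1}$ if $H>1/2$, and $\Delta_u=0$ if $H<1/2$. Then, for all measurable $g:\rr\to[0,1]$,
\[
\hat Z_{\lambda u}[g(\cdot-\Delta_u)]\ge(1-u^{-\gamma})\hat Z_u[g]-e^{-u^\gamma}\hat Z_u[1].
\]
\end{prop}

\begin{proof}
{\it Step 1: Exchanging the interior.} Take $\chi$ in Lemma \ref{l.swap} equal to $1$ on $J$. Let $\tilde\rho_\lambda$ be smooth and positive on the closed interval $I$, equal to $\rho_\lambda$ on $\supp\chi$, and independent of $\lambda$ outside $J$. The integrands of
\[
Z_{u,1}[g],\qquad Y(u\tilde\rho_\lambda),\qquad Z_{u,\lambda}[g],\qquad Y(u\tilde\rho_1)
\]
satisfy the hypothesis of Lemma \ref{l.swap}. Indeed, the paths are unchanged off $\supp\chi$. On $\supp\chi$ the only constraint is nonnegativity, and the sum of the two linear terms is preserved. By Lemmas \ref{l.pin} and \ref{l.typ} we can take $A_1A_2\le u^{-\gamma}$ with $\cG^c$ negligible. Lemma \ref{l.plain} and \eqref{eq:flow} evaluate $Y(u\tilde\rho_\lambda)/Y(u\tilde\rho_1)$. We obtain
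\begin{equation}\label{eq:s1}
e^{\kappa(\lambda u)^{1/(1+H)}}Z_{u,\lambda}[g]\ge e^{\kappa u^{1/(1+H)}}\big((1-u^{-\gamma})Z_{u,1}[g]-e^{-u^\gamma}Z_{u,1}[1]\big).
\end{equation}
The same argument applies with the indices $1$ and $\lambda$ interchanged. In particular, for $g=1$ the two sides of \eqref{eq:s1} are comparable.

\step{Step 2: Matching the barriers.} Write $\phi=\phi_\lambda$ and $\tilde h=\lambda U_\phi^{-1}h$. By Lemma \ref{l.time}(i) and \eqref{eq:flow},
\begin{equation}\label{eq:s2}
Z_{\lambda u,1}[g(\cdot-\Delta_u)]=J_\phi\,\Pi\Big[g\Big(\frac{X(1)}{\ell_1^H}-\Delta_u\Big)e^{-u\Lambda_{\rho_\lambda}(X)-q_\phi(X)/2};\,X+u\tilde h\in\cE\Big].
\end{equation}
We replace $\tilde h$ by $h$ at the price of a small shift. Let $r_z=u^{\delta_1}\ell_z$, with $\delta_1>0$ small. Let $\zeta_1\le1$ be a bump equal to $1$ on $[-1,1]$, and put
\[
\psi=u(h-\tilde h)\sum_{z\ne1}\zeta_1\big((\cdot-z)/r_z\big)+\Delta_uu^{-1}\zeta_\omega .
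\]
Then $\psi=0$ on $I$, $\psi(1)=\Delta_u\ell_1^H$ and $u\Lambda_{\rho_\lambda}(\psi)=\fm\Delta_u$.

At a marked point $z\ne1$, the leading term of $h$ is a multiple of $|x-z|^{H+1/k_z}$. Since $\phi'(z)=\lambda^{-k_z}$, the function $\tilde h$ has the same leading term. By Lemma \ref{l.path} and scaling, the piece of $\psi$ at an endpoint $z$ has norm at most $Cur_z^{1+1/k_z}$. For $H<1/2$, the piece at $\omega$ has norm at most $Cur_\omega^{1-H}=Cu^{2-1/H+\delta_1(1-H)}$. So $\|\psi\|+|\psi|_*\le u^{-\gamma}$ if $\delta_1$ is small.

We claim that, if $\gamma_1$ and $\delta$ are small,
\begin{equation}\label{eq:incl}
X+uh\in\cE,\quad\cN(X)\le u^\delta\qquad\Longrightarrow\qquad X+\psi+u\tilde h\in\cE .
\end{equation}
The two paths coincide on $I$ and within distance $r_z$ of each $z\ne1$. In particular they coincide on $O$. At points of $(-\infty,1]\setminus I$ that are farther than $r_z$ from every $z$, we have $\psi+u\tilde h\ge u\min(h,\tilde h)\ge|X|$. This follows from \eqref{eq:gap}, which also holds for $\tilde h$.

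There remains the neighborhood of $\omega=1$ when $H>1/2$. Here $X(1)\ge0$ and $h'(1)<0$. So at $x=1-s\ell_1$,
\[
u\,(X+\psi+u\tilde h)(x)\ge u^{-\gamma_1}+C^{-1}u^{2-1/H}s-u^\delta\varpi(s).
\]
The last term is dominated by the first if $s\le u^{1/H-2}$, and by the second otherwise. This proves \eqref{eq:incl}.

\step{Step 3: Conclusion.} Substitute $X+\psi$ for $X$ in \eqref{eq:s2}, using \eqref{eq:CM}. Restrict the integral to the event $\cG$ on which the conclusions of Lemma \ref{l.typ} hold, with $\delta$ small. On $\cG$ we have \eqref{eq:incl}, and the terms $\ip\psi X$, $\|\psi\|^2$ and $u\Lambda_{\rho_\lambda}(\psi)$ are $O(u^{-\gamma})$. Apply Lemma \ref{l.time}(iii) to the normalization of $Z^+_{u,\lambda}$. This gives
\[
Z_{\lambda u,1}[g(\cdot-\Delta_u)]\ge(1-u^{-\gamma})\cA(\phi_\lambda)Z_{u,\lambda}[g]-e^{-u^\gamma}Z_{u,\lambda}[1].
\]
Combine this with \eqref{eq:s1} and \eqref{eq:flow}.
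\end{proof}

\subsection{Proofs of the theorems}\label{s.end}
By self-similarity we may take $c=1$, so that $u=t^{1-H}$. Put $t'=t(1+\tilde\ell)$. For $x\in\rr$ consider the path
\[
W(s)=t^{-H}\big(x-B(t(1-s))+t(1-s)\big).
\]
If $t^{-H}x$ is distributed according to Lebesgue measure, then $W$ is distributed as $X-u\id$ under $\Pi$. By \eqref{eq:CM} with $\psi=uf_*$,
\begin{equation}\label{eq:link}
t^{-H}\int_\rr g\Big(\frac x{(t\ell_1)^H}\Big)\pp(W\in\cE)\dd x=e^{-\vartheta u^2}Z_{u,1}[g]=u^{-1}\Psi(u)\hat Z_u[g].
\end{equation}
Proposition \ref{p.comp} with $g=1$, applied to $\lambda$ and to $1/\lambda$, gives
\begin{equation}\label{eq:cauchyZ}
\big|\log\hat Z_{\lambda u}[1]-\log\hat Z_u[1]\big|\le u^{-\gamma},\qquad1\le\lambda\le2,\quad0\le\varepsilon\le1 .
\end{equation}
By dyadic summation, a positive function with this property has a positive finite limit as $u\to\infty$.

We need one more elementary observation. Let $V(t)$ decrease to zero, and suppose that $V(t)-V(t')\sim Au^p\Psi(u)$ with $A>0$. Define $t_0=t$ and $t_{n+1}=t_n'$, and let $u_n=t_n^{1-H}$. Consecutive values of $u_n^p\Psi(u_n)$ have the ratio $\exp(-(2(1-H)\vartheta+o(1))u_n^{2-k_0})$, where $k_0\ge2$. Summing over $n$, we find that
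\begin{equation}\label{eq:sum}
V(t)\sim A'u^{p+k_0-2}\Psi(u)\quad\text{for some }A'\in(0,\infty).
\end{equation}
The terms with $t_n>t(1+u^{-3/2})$ contribute $o(V(t))$ to this sum.

\begin{proof}[{\bf Proof of Theorem \ref{t.busy}}]
Realize $G$ as the maximizer of $B(s)-s$ over $s\ge0$. Then $1-G/t$ is the minimizer of $W$ on $(-\infty,1]$. Given $B$, consider the length of the set of values $t^{-H}x$ for which $W\in\cE_\varepsilon$. Divided by $\varepsilon\ell_0^H$, it is at most $2$. As $\varepsilon\to0$, this ratio tends to $s_0'(1-G/t)^{-H}$ if $t\le G\le t'$, and to $0$ otherwise.

By \eqref{eq:link}, the limit $\lim_{\varepsilon\to0}\hat Z_u[1]/\varepsilon$ therefore exists and is positive. It inherits \eqref{eq:cauchyZ}, so it converges as $u\to\infty$. Since $s_0'\to1$ uniformly on $O$, we get
\[
\pp(t\le G\le t')\sim A\,u^{Hk_0-1}\Psi(u)\quad\text{for some }A\in(0,\infty).
\]
By \eqref{eq:sum}, $\pp(G>t)\sim C_0u^{(1+H)k_0-3}\Psi(u)$. This is the first claim.

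It follows that $\pp(G>t(1+su^{-2}))/\pp(G>t)\to e^{-2(1-H)\vartheta s}$ for every real $s$. These functions of $s$ are convex, so their one-sided derivatives at $0$ converge too. Thus $tp_G(t)\sim2(1-H)\vartheta u^2\,\pp(G>t)$, and \eqref{eq:KG} completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t.conv}}]
We now take $\varepsilon=0$. Then $\{W\in\cE_0\}=\{M(t)\le x<M(t')\}$.

\step{Step 1: The integral distance.} For $g=1$, the left side of \eqref{eq:link} is $t^{-H}(D_2(t)-D_2(t'))$. By \eqref{eq:cauchyZ} and \eqref{eq:sum}, $D_2(t)\sim C_2t^Hu^{k_0-3}\Psi(u)$, as claimed.

\step{Step 2: The density of the level.} Define a bounded probability density $p_u$ on $[0,\infty)$ by
\begin{equation}\label{eq:pu}
\pp(M(t)\le x<M(t'))=\frac{D_2(t)-D_2(t')}{(t\ell_1)^H}\,p_u\Big(\frac x{(t\ell_1)^H}\Big).
\end{equation}
By \eqref{eq:link}, $\int gp_u=\hat Z_u[g]/\hat Z_u[1]$. By Lemma \ref{l.typ}, $p_u$ gives negligible mass to $[u^{1/4},\infty)$. In particular, $\bar p_u:=\sup p_u\ge1/u$.

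Let $y_u=\Delta_u$ if $H>1/2$, and $y_u=1/u$ if $H<1/2$. Let $\zeta$ be a bump supported in $(0,2)$ with $\zeta(1)=1$. For $s\ge0$, adding $s\ell_1^H\zeta$ to $W$ preserves $\cE_0$ and increases $W(1)/\ell_1^H$ by $s$. We have $|\ip\zeta{W+u\id}|\le u\log u$ outside an event of probability $\exp(-u^2\log^2u/C)$. The normalizing factor in \eqref{eq:pu} is $e^{-O(u^2)}$, and $y_u\ell_1^Hu\log u\le u^{-\gamma}$. So the Cameron--Martin formula gives
\begin{equation}\label{eq:lip}
p_u(y+s)\ge(1-u^{-\gamma})p_u(y)-e^{-u},\qquad0\le s\le8y_u .
\end{equation}
Apply Proposition \ref{p.comp} to $g=1_{[y,y+y_u]}$, divide using \eqref{eq:cauchyZ}, and use \eqref{eq:lip} on both sides. For $\lambda\in[\frac12,2]$ we obtain
\begin{equation}\label{eq:point}
p_{\lambda u}(y')\ge(1-u^{-\gamma})p_u(y)-e^{-u^\gamma}\qquad\text{if }2y_u\le y'-y\le4y_u .
\end{equation}
Hence $|\log\bar p_{\lambda u}-\log\bar p_u|\le u^{-\gamma}$. So $\bar p_u$ converges to some $\bar p\in(0,\infty)$.

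\step{Step 3: The Kolmogorov--Smirnov distance.} We have
\[
\pp(M>x)-\pp(M(t)>x)=\sum_{n\ge0}\pp(M(t_n)\le x<M(t_{n+1})).
\]
By \eqref{eq:pu} and the summation that led to \eqref{eq:sum}, this is at most $(\bar p+o(1))(t\ell_1)^{-H}D_2(t)$, uniformly in $x$.

For the converse, choose $y$ with $p_u(y)=\bar p+o(1)$. By \eqref{eq:lip}, the interval $[y,y+y_u]$ has non-negligible mass, so $y\le u^{1/4}$. Take $x=(t\ell_1)^H(y+3y_u)$, and let $t_n\le t(1+u^{-3/2})$. In \eqref{eq:pu} at time $t_n$, the argument of $p_{u_n}$ is $(y+3y_u)(1+O(u^{-3/2}))$. This lies in $[y+2y_u,y+4y_u]$, because $y_u\ge1/u$. By \eqref{eq:point}, the value of $p_{u_n}$ there is at least $\bar p-o(1)$. Therefore
\[
D_1(t)\sim\bar p\,(t\ell_1)^{-H}D_2(t)\sim\bar p\,C_2\,u^{Hk_1+k_0-3}\Psi(u).
\]
The exponent $Hk_1+k_0-3$ equals $0$ if $H>1/2$, and $1/H+2H-3$ if $H<1/2$.
\end{proof}

\end{document}
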